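\documentclass[aps,pra,onecolumn,showpacs]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Stable vortices of arbitrary charge, and their critical number of atoms,
in Bose-Einstein condensates with localized attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider vortices in a two-dimensional harmonically trapped Bose-Einstein
condensate whose self-attraction has the profile $\exp(-b^{2}r^{2}/2)$.
Numerical work has found them to be stable for topological charges $S\leq 6$.
We prove that, at $b\geq 2$, vortices of \emph{every} charge have a real
Bogoliubov-de Gennes spectrum for all scaled atom numbers
$N\leq\sqrt{S}\,(1+b^{2}/2)^{S}$. The bound $b\geq 2$ cannot be lowered. The
dependence on $S$ is sharp too: as $S\rightarrow\infty$, stability is first
lost at $N\simeq\pi\sqrt{2\pi S}\,\kappa_{\ast}(1+b^{2}/2)^{S}$, where
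$\kappa_{\ast}$ is fixed by a one-dimensional linear eigenvalue problem. For
almost every $b<2$, however small, the same law holds for all but a vanishing
fraction of the charges.
\end{abstract}

\pacs{03.75.Lm; 05.45.Yv; 42.65.Tg}
\maketitle

\textit{Introduction.} Quantized vortices are among the basic excitations of
atomic Bose-Einstein condensates (BECs) and of light beams in nonlinear media.
When the nonlinearity is attractive, a vortex is threatened by collapse and,
sooner, by azimuthal perturbations which break it into fragments
\cite{review}. With uniform cubic attraction, a harmonic-oscillator (HO) trap
protects the two-dimensional (2D) vortex of charge $S=1$, but not those with
$S\geq 2$ \cite{uniform}.

Higher charges have been stabilized by modifying the nonlinearity. Competing
attractive and repulsive terms produce stability intervals which were computed
up to $S=5$ in cubic-quintic media \cite{PW} and quantum droplets
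\cite{droplets}, and up to $S=12$ in a ring-shaped potential \cite{ring}. Giant
vortices were predicted in binary BECs with a nonlocal microwave-mediated
coupling \cite{Qin}. Simulations of exact solutions, available for specially
tailored interactions and traps, include a stable example with $S=5$
\cite{Wang}. The closest work to ours is that of Sudharsan \textit{et al.}
\cite{source}, who kept the HO trap and the purely attractive cubic term, and
gave the latter a Gaussian profile. They found numerically that vortices with
$S\leq 6$ may be stable, with a critical number of atoms which grows quickly
with $S$, and gave a heuristic estimate of the necessary localization.

The analytical theory of trapped multiple vortices has been developed mainly
for uniform interactions. Instabilities are known to arise from resonances
between modes of opposite energy sign (Krein signature) \cite{Skryabin,KP}.
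They are restricted to finitely many azimuthal indices \cite{GG,KP}, and reduce
to few-mode problems in the weakly nonlinear limit \cite{Pu,KKC}. Away from
that limit, the stability has been decided numerically, one charge at a time.

The objective of this work is to treat all charges at once in the model of
Ref.~\cite{source}. We prove stability in an explicit range of atom numbers,
find the exact localization threshold above which no charge is exceptional, and
derive the asymptotic law for the critical number of atoms, including its
constant. We are not aware of earlier results of this kind for a trapped
self-attractive BEC.

\textit{The model and basic results.} The scaled Gross-Pitaevskii equation of
Ref.~\cite{source} is
\begin{equation}
i\frac{\partial\psi}{\partial t}=\left(-\frac12\nabla^{2}+\frac12r^{2}
-Ne^{-b^{2}r^{2}/2}|\psi|^{2}\right)\psi,\qquad
\iint|\psi|^{2}dxdy=1,
\label{gpe}
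\end{equation}
where $N$ is proportional to the number of atoms and $b>0$. We use the notation
\begin{equation}
s=r^{2},\qquad\beta=1+\frac{b^{2}}{2},\qquad
p=\frac{\beta+1}{2}=1+\frac{b^{2}}{4},\qquad
\kappa=\frac{N}{\pi\sqrt{2\pi S}\,\beta^{S}}.
\end{equation}
The radial HO Hamiltonian with angular momentum $k\geq0$, counted from its
lowest level, is
\begin{equation}
h_{k}=-\frac12\left(\frac{d^{2}}{dr^{2}}+\frac1r\frac{d}{dr}\right)+V_{k}-1,
\qquad V_{k}=\frac{(k-s)^{2}}{2s}.
\end{equation}
Its eigenvalues are $0,2,4,\ldots$, and its ground state is
$\phi_{k}=(\pi k!)^{-1/2}r^{k}e^{-r^{2}/2}$. Scalar products $(\cdot,\cdot)$
and norms refer to $L^{2}(\mathbb{R}^{2})$, and inequalities between operators
refer to their quadratic forms.

A vortex $\psi=R(r)e^{iS\theta-i\mu t}$, with $S\geq1$, obeys
\begin{equation}
(h_{S}+\delta-W)R=0,\qquad\delta=S+1-\mu,\qquad W=Ne^{-b^{2}r^{2}/2}R^{2}.
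\label{stat}
\end{equation}
We follow the family with $R>0$ which starts from $R=\phi_{S}$ at $N=0$.
Perturbations $z=(u,v)^{T}$ with azimuthal index $L\geq0$ and frequency
$\omega=L+\tau$ satisfy the Bogoliubov-de Gennes equations $M(\tau)z=0$, where
\begin{equation}
M(\tau)=
\begin{pmatrix}
h_{S+L}+\delta-\tau-2W & -W\\
-W & h_{|S-L|}+2(L-S)_{+}+\delta+\tau-2W
\end{pmatrix}
\label{bdg}
\end{equation}
and $(L-S)_{+}=\max(L-S,0)$. The spectrum is discrete, and negative $L$ give
its mirror image. As in the linear analysis of Ref.~\cite{source}, the vortex
is called \emph{stable} if all the frequencies are real for all $L$. The
critical number $N_{c}(S)$ is the supremum of the values $N_{1}$ such that the
family exists and is stable throughout $0<N<N_{1}$.

Two auxiliary objects enter the results. The first is a set of overlap
coefficients, defined for $1\leq L\leq S$:
\begin{equation}
X_{L}=\prod_{n=0}^{L-1}\frac{2p(S-n)}{2S-n},\quad
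Y_{L}=\prod_{n=1}^{L}\frac{2S+n}{2p(S+n)},\quad
C_{L}=\frac{S!}{\sqrt{(S+L)!(S-L)!}},\quad
D_{L}=X_{L}+Y_{L}-1.
\label{XYC}
\end{equation}
The second is the lowest eigenvalue $E(\kappa)$ of the 1D operator
\begin{equation}
-\frac12\frac{d^{2}}{dx^{2}}+2x^{2}-1-2\kappa e^{-2\beta x^{2}}.
\label{1D}
\end{equation}
It decreases strictly from $E(0)=0$ to $-\infty$, so that
$E(\kappa_{\ast})=-2$ has a single root. The bound $E>-2\kappa$ and the trial
function $e^{-2x^{2}}$ yield
\begin{equation}
1<\kappa_{\ast}\leq\tfrac98\sqrt{p+1/2}<\tfrac32p.
\label{kstar}
\end{equation}
The following three statements are proved below.

\textbf{(A)} \emph{If $b\geq2$ then, for every $S\geq1$, the vortex exists and
is stable at all}
\begin{equation}
0<N\leq\sqrt{S}\left(1+b^{2}/2\right)^{S}.
\label{A}
\end{equation}

\textbf{(B)} \emph{Fix any $b>0$, and let $S\rightarrow\infty$ through values
for which}
\begin{equation}
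\sqrt{S}\min_{1\leq L\leq S}|\ln X_{L}|\rightarrow\infty.
\label{nonres}
\end{equation}
\emph{Then}
\begin{equation}
N_{c}(S)=\left[\pi\sqrt{2\pi}\,\kappa_{\ast}+o(1)\right]
\sqrt{S}\left(1+b^{2}/2\right)^{S}.
\label{B}
\end{equation}
\emph{At $b\geq2$, condition (\ref{nonres}) admits all integers $S$. For almost
every $b<2$, it admits a set of integers of density one. The upper bound on
$N_{c}$ contained in Eq.~(\ref{B}) does not require this condition.}

\textbf{(C)} \emph{For given $S$ and $b$, the vortex is stable at all
sufficiently small $N$ if $|D_{L}|>C_{L}$ for all $1\leq L\leq S$, and unstable
at all sufficiently small $N$ if $|D_{L}|<C_{L}$ for some $L$. For almost every
$b>0$, the first case holds for all but finitely many $S$. On the other hand,
for any $b_{1}<2$ and all large $S$, the second case holds in a subinterval of
$b_{1}<b<2$. Hence the bound $b\geq2$ in (A) is optimal.}

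The origin of law (\ref{B}) is simple. The atoms occupy a ring of radius
$\sqrt{S}$, while the potential $W$ which they induce is a ring of height
$\approx\kappa$ and radius $\sqrt{S/\beta}$, lying in the almost empty hole of
the vortex. An exponentially large $N$ is therefore needed to make $W$
comparable to the HO level spacing. At $\kappa=\kappa_{\ast}$, this potential
lowers the state with $k\approx S/\beta$ by one radial quantum. A pair of atoms
can then leave the vortex resonantly, one for this state and the other for the
first radially excited state with angular momentum $2S-k$.

Table 1 compares the scaling with the numerical data of Ref.~\cite{source}.
Their upper stability boundaries range from $15.1$ to $13418$, while the
rescaled values all lie between $5.6$ and $7.6$. These charges are too small to
test the limit constant, which Eq.~(\ref{kstar}) places between $7.8$ and
$14.1$ at $b=2$.

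\begin{table}[h]
\begin{center}
Table 1: Values of $N_{\max}$ from Table 2 of Ref.~\cite{source} (arXiv
version), divided by $\sqrt{S}\beta^{S}$.\\[2pt]
\begin{tabular}{|c|c|c|c|c|c|c|}
\cline{2-7}
\multicolumn{1}{c|}{}&$S=1$&$S=2$&$S=3$&$S=4$&$S=5$&$S=6$\\ \hline
$b=1.5$&7.1&6.4&6.1&5.8&5.7&5.6\\ \hline
$b=2.0$&6.9&6.5&6.4&6.6&7.0&7.5\\ \hline
\end{tabular}
\end{center}
\end{table}

Statement (C) accounts for the irregular dependence on $S$ reported in
Ref.~\cite{source} at $b=1$. At small $N$, it gives stability for $S=2$ and
$4$, and instability for $S=3$ ($D_{3}\approx0.05$, $C_{3}\approx0.22$) and
$S=5$ ($D_{4}\approx0.13$, $C_{4}\approx0.20$), as found there. Our results
differ from that work for $S=6$, where it lists no stability interval adjacent
to $N=0$ at $b=1$ or $b=2$. Statement (C) gives one at $b=1$, by a narrow
margin ($|D_{5}|\approx0.123$, $C_{5}\approx0.114$), and (A) gives
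$0<N\leq1785$ at $b=2$.

\textit{The shape of the vortices.} Since $W$ is created by the exponentially
small inner tail of $R$, we need pointwise bounds on the ratio $F=R/\phi_{S}$.
Let $\gamma_{k}(s)=\pi\phi_{k}^{2}=s^{k}e^{-s}/k!$ and
$\langle f\rangle=\int_{0}^{\infty}f\gamma_{S}\,ds$, and let the prime stand
for $d/ds$. Equation (\ref{stat}) becomes
\begin{equation}
-2(s\gamma_{S}F')'=\gamma_{S}(W-\delta)F,\qquad\langle F^{2}\rangle=1,\qquad
W=W_{0}F^{2},\qquad W_{0}=\frac{Ns^{S}e^{-\beta s}}{\pi S!}.
\label{F}
\end{equation}
Here $\int W_{0}\,ds=\sqrt{2\pi S}\,\kappa/\beta$, and $\max W_{0}\leq\kappa$
by Stirling's inequality. Define $I_{k}=(\phi_{k},W\phi_{k})$. Being positive,
$R$ is the ground state of $h_{S}-W$. The variational principle and the
projection of Eq.~(\ref{stat}) onto $\phi_{S}$ give
\begin{equation}
I_{S}\leq\delta\leq\max W,\qquad\delta\langle F\rangle=\langle WF\rangle.
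\label{delta}
\end{equation}
Integration of Eq.~(\ref{F}) from $s$ to $\infty$ shows that $F$ decreases
beyond the last point at which $W=\delta$. This point is bounded locally
uniformly in $N\geq0$, because $W/N\leq e^{-(\beta-1)s}\max R^{2}$, while
$\delta/N\geq I_{S}/N$ stays away from zero. Hence $\Phi=\max F$ is finite and
continuous along the family, with $\Phi=1$ at $N=0$.

With $W$ omitted, the regular solution of the differential equation in
(\ref{F}) is the increasing Kummer function
\begin{equation}
K(s)=\sum_{n\geq0}\frac{(\delta/2)_{n}}{(S+1)_{n}}\frac{s^{n}}{n!}\geq1,
\label{K}
\end{equation}
where $(\cdot)_{n}$ is the Pochhammer symbol. The identity
$[s\gamma_{S}(F'K-FK')]'=-\gamma_{S}WFK/2$ implies
\begin{equation}
(F/K)'\leq0.
\label{mono}
\end{equation}

To bound $\Phi$, write $F(s)=\int G(s,t)W(t)F(t)\gamma_{S}(t)\,dt$. The Green's
function $G$ is proportional to the product of $K$, taken at $\min(s,t)$, and
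the positive decreasing Tricomi function, taken at $\max(s,t)$. Therefore
$0<G(s,t)\leq G(t,t)$. Separating the constant eigenfunction in the spectral
expansion of $G$, we obtain
\begin{equation}
G(t,t)\leq\frac1\delta+\frac{Q(t)}{\gamma_{S}(t)},\qquad
Q(t)=\sup_{\xi\perp\phi_{S}}\frac{\pi\,\xi^{2}|_{s=t}}{(\xi,h_{S}\xi)}.
\label{G}
\end{equation}
The function $Q$ satisfies
\begin{equation}
Q(t)\leq S^{-1/2}\quad\text{for all }t,\qquad
Q(t)\leq\frac{3}{2(S-t)}\quad\text{for }t<S.
\label{Q}
\end{equation}
Indeed, let $T=\|\xi_{r}\|^{2}/2$, $U=(\xi,V_{S}\xi)$ and
$H=(\xi,h_{S}\xi)$, so that $T+U=H+\|\xi\|^{2}$ and $\|\xi\|^{2}\leq H/2$.
Integrating $(\xi^{2})_{r}$ from both ends gives
$\pi\xi^{2}\leq\frac12\|\xi_{r}\|\,\|\xi/r\|$. Since $(S-s)^{2}+2s\geq S$, we
have $\|\xi/r\|^{2}\leq2(U+\|\xi\|^{2})/S$, whence
$\pi\xi^{2}\leq(T+U+\|\xi\|^{2})/(2\sqrt{S})\leq H/\sqrt{S}$. For $t<S$, we
integrate from the origin only, and use $1/s\leq2V_{S}/(S-t)^{2}$ at $s<t$.
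This gives $\pi\xi^{2}\leq2\sqrt{TU}/(S-t)\leq3H/[2(S-t)]$.

Equations (\ref{delta}) and (\ref{G}) now yield
\begin{equation}
\Phi\leq\langle F\rangle+\varepsilon\Phi^{3}\leq1+\varepsilon\Phi^{3},\qquad
\varepsilon=\int QW_{0}\,ds\leq\frac{N}{\pi\sqrt{S}\,\beta^{S+1}}.
\label{boot}
\end{equation}
If $\varepsilon\leq1/(3\pi)$, the value $\Phi=6/5$ violates this inequality.
By continuity, in this range of $N$ we have
\begin{equation}
\Phi<\frac65,\qquad
I_{S}\leq\delta\leq\frac{\Phi I_{S}}{\langle F\rangle}
\leq\frac{I_{S}}{1-\varepsilon\Phi^{2}}<\frac65I_{S}.
\label{Phi}
\end{equation}

These bounds also establish the existence of the family. Put
$A_{1}=h_{S}+\delta-W\geq0$ and $A_{3}=A_{1}-2W$, and consider the condition
\begin{equation}
(f,A_{3}f)>0\quad\text{for all }f\perp R,\ f\neq0.
\label{VK}
\end{equation}
It makes the linearization of Eq.~(\ref{stat}) and of the constraint $\|R\|=1$
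invertible with respect to $(R,\mu)$, so the implicit-function theorem
continues the family in $N$. The solution remains the simple ground state of
$h_{S}-W$, and it stays in a compact set because $W\leq\kappa\Phi^{2}$ is
bounded. Thus the family extends over any interval $[0,N_{1}]$ in which
$\varepsilon\leq1/(3\pi)$ and Eq.~(\ref{Phi}) implies Eq.~(\ref{VK}). We check
this in each case below.

\textit{The linear-stability analysis.} Condition (\ref{VK}) settles the case
$L=0$. The combinations $f=u+v$ and $g=u-v$ obey $A_{3}f=\omega g$ and
$A_{1}g=\omega f$. If $\omega\neq0$, then $f\neq0$ and $f\perp R$. Hence
$(f,g)\neq0$, and the identity
$(f,A_{3}f)(g,A_{1}g)=\omega^{2}|(f,g)|^{2}$ shows that $\omega$ is real.

For $L\geq1$, we examine the eigenvalues
$\lambda_{1}(\tau)\leq\lambda_{2}(\tau)\leq\ldots$ of the Hermitian operator
$M(\tau)$ at real $\tau$, in the spirit of the graphical approach to the Krein
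signature \cite{KM}. For $L\leq S$, denote
\begin{equation}
I_{\pm}=I_{S\pm L},\qquad J=(\phi_{S+L},W\phi_{S-L})=C_{L}I_{S},\qquad
\tau_{1}=I_{-}-I_{+}.
\end{equation}
All the frequencies with index $L$ are real if one of two tests is passed:

(i) $M(\tau)$ is positive definite at some real $\tau$.

(ii) $L\leq S$, there are points $\tau_{0}<\tau_{1}<\tau_{2}$ with
$\lambda_{2}(\tau_{0})>0$ and $\lambda_{2}(\tau_{2})>0$, and
\begin{equation}
I_{+}+I_{-}-J>\delta.
\label{mid}
\end{equation}

To prove this, write $M(\tau)=M(0)-\tau\sigma$ with
$\sigma=\mathrm{diag}(1,-1)$, and let $z$ be an eigenmode with a nonreal
frequency. As $(z,M(0)z)$ is real, we have $(z,\sigma z)=0$, so $z$ lies in the
hyperplane $\mathcal{Y}$ orthogonal to $\sigma z$. Moreover, $(y,M(\tau)z)=0$
for all $y\in\mathcal{Y}$ and all $\tau$. Taking $y=z$ contradicts (i). Now
assume (ii). If $(y,M(\tau_{0})y)<0$ for some $y\in\mathcal{Y}$, then
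$M(\tau_{0})$ is nonpositive on the plane spanned by $y$ and $z$, contrary to
$\lambda_{2}(\tau_{0})>0$. Thus $M(\tau_{0})\geq0$ on $\mathcal{Y}$, and the
same is true for $M(\tau_{2})$. Since $M$ is affine in $\tau$, it is true for
$M(\tau_{1})$ too, hence $\lambda_{2}(\tau_{1})\geq0$. However, on the plane
spanned by $(\phi_{S+L},0)^{T}$ and $(0,\phi_{S-L})^{T}$, the form of
$M(\tau_{1})$ has eigenvalues $\delta-I_{+}-I_{-}\pm J$. Both are negative by
Eq.~(\ref{mid}), which is a contradiction.

In applying the tests, we use the Cauchy-Schwarz bound, valid for any
$\alpha>0$:
\begin{equation}
M(\tau)\geq\mathrm{diag}\left(h_{S+L}+\delta-\tau-(2+\alpha)W,\;
h_{|S-L|}+2(L-S)_{+}+\delta+\tau-(2+\alpha^{-1})W\right).
\label{diag}
\end{equation}

We can now prove (A). With $\beta\geq3$, Eqs.~(\ref{A}) and (\ref{boot}) give
$\varepsilon\leq1/(3\pi)$, and then
$\delta\leq\max W\leq(6/5)^{2}/(\pi\sqrt{2\pi})<0.19$. The second eigenvalue of
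$A_{1}$ exceeds $2-0.19$, so that $A_{3}>2-0.57$ on functions orthogonal to
$R$. This proves Eq.~(\ref{VK}), and with it the existence and the stability at
$L=0$. Take $\alpha=1$ in Eq.~(\ref{diag}) and note that $3W<0.57$. For $L>S$,
test (i) is passed at $\tau=-1$. For $1\leq L\leq S$, we find
$\lambda_{2}(\pm1)>0$ and $|\tau_{1}|<1$, so only Eq.~(\ref{mid}) remains to be
checked.

Since $J\leq\sqrt{I_{+}I_{-}}\leq I_{+}+I_{-}/4$, it is sufficient to show that
$3I_{-}/4>\delta$. Let a bar denote the average with weight $s^{2S}e^{-2ps}$.
Both $s^{-L}$ and $(F/K)^{2}$ are nonincreasing. Chebyshev's integral
inequality, applied with the weight multiplied by $K^{2}$, and the bound
$K\geq1$ give
\begin{equation}
\frac{I_{-}}{I_{S}}
=\frac{S!}{(S-L)!}\frac{\overline{s^{-L}F^{2}}}{\overline{F^{2}}}
\geq\frac{S!}{(S-L)!}\frac{\overline{s^{-L}K^{2}}}{\overline{K^{2}}}
\geq\frac{X_{L}}{\overline{K^{2}}}.
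\end{equation}
At $p\geq2$, one has
$\overline{s^{2n}}=(S+\frac12)_{n}(S+1)_{n}p^{-2n}\leq[2^{-n}(S+1)_{n}]^{2}$.
Minkowski's inequality applied to series (\ref{K}) then yields
$(\overline{K^{2}})^{1/2}\leq\sum_{n}(\delta/2)_{n}2^{-n}/n!=2^{\delta/2}$.
Further, the factors in $X_{L}$ decrease with $n$, so $\ln X_{L}$ is concave in
$L$, and
\begin{equation}
X_{L}\geq\min(X_{1},X_{S})
=\min\left(p,\;(2p)^{S}\Big/\binom{2S}{S}\right)\geq2\qquad(p\geq2).
\label{X2}
\end{equation}
Thus $3I_{-}/4\geq\frac32\,2^{-0.19}I_{S}>\frac65I_{S}>\delta$, which completes
the proof of (A).

To prove (C), fix $S$ and $b$, and let $N\rightarrow0$. The existence and the
cases $L=0$ and $L>S$ are handled as above, as $\varepsilon$ and $W$ are small.
Let $I^{(0)}=\langle W_{0}\rangle$. Direct integration gives
\begin{equation}
\int W_{0}\gamma_{S-L}\,ds=X_{L}I^{(0)},\qquad
\int W_{0}\gamma_{S+L}\,ds=Y_{L}I^{(0)}.
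\label{lin}
\end{equation}
For $1\leq L\leq S$, the real operator $\sigma M(0)$ differs by $O(N)$ in norm
from the self-adjoint operator $\mathrm{diag}(h_{S+L},-h_{S-L})$. The
eigenvalues of the latter are the even integers. All the nonzero ones are
simple, so they stay real. The double eigenvalue at zero is treated by the
usual two-mode reduction \cite{Pu,KKC}, with the result
\begin{equation}
\tau=I^{(0)}\left[X_{L}-Y_{L}\pm\sqrt{D_{L}^{2}-C_{L}^{2}}+o(1)\right].
\end{equation}
These values are nonreal if $|D_{L}|<C_{L}$. If $|D_{L}|>C_{L}$, their real
parts differ, so they cannot form a conjugate pair and must be real. This
proves the criterion. At any fixed $1<p<2$, both $X_{S}$ and $Y_{S}$ tend to
zero as $S\rightarrow\infty$, hence $D_{S}<0$. At $p=2$, Eq.~(\ref{X2}) gives
$D_{S}>1$. Therefore $D_{S}$ vanishes in between, and $|D_{S}|<C_{S}$ near its
zero. This proves the optimality of $b=2$.

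For the statements about almost every $b$, let $p$ vary in a compact subset of
$(1,\infty)$, and fix $a>0$ such that $p(1-a)>1$ there. Below, $c$ denotes
positive constants independent of $S$ and $L$. For large $S$,
\begin{equation}
X_{L}\geq1+c,\quad D_{L}-C_{L}\geq cX_{L}\quad(L\leq aS);\qquad
Y_{L},\,C_{L}\leq e^{-cS}\quad(L>aS).
\label{coef}
\end{equation}
Indeed, Eq.~(\ref{XYC}) gives $X_{L}\geq[p(1-L/S)]^{L}$, $Y_{L}\leq p^{-L}$ and
$C_{L}\leq e^{-L^{2}/4S}$. In particular, $X_{L}\geq3$ for
$L_{0}\leq L\leq aS$ with a fixed $L_{0}$, while for $L<L_{0}$ one has
$D_{L}-C_{L}\rightarrow p^{L}+p^{-L}-2>0$.

According to Eq.~(\ref{coef}), $|D_{L}|\leq C_{L}$ requires $L>aS$ and
$|X_{L}-1|\leq2e^{-cS}$. As $X_{L}\propto p^{L}$, this confines $p$ to a set of
exponentially small measure, and the Borel-Cantelli lemma completes the proof
of (C). Similarly, the values of $p$ with $\min_{L}|\ln X_{L}|<S^{-1/3}$ have
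measure $O(S^{-1/3})$. Since $\sum S^{-4/3}<\infty$, for almost every $p$ the
sum of $1/S$ over such charges converges, so they have density zero. Together
with Eq.~(\ref{X2}), this proves the assertions made in (B) about condition
(\ref{nonres}).

\textit{Stability of giant vortices.} We now fix $b>0$ and let
$S\rightarrow\infty$. All error terms are uniform in $L$ and in
$0<\kappa\leq3p/2$. Choose $\rho$ with $(1+a/2)/p<\rho<1$, which is possible
because $p(1-a)>1$. Note that $\rho$ and $1-a$ both exceed $1/\beta$.

The function $W_{0}$ is exponentially small outside any region
$|s-S/\beta|<cS$. Equation (\ref{Q}) therefore gives
$\varepsilon=O(S^{-1/2})$, and Eqs.~(\ref{boot}) and (\ref{Phi}) give
$\Phi=1+O(S^{-1/2})$. It follows that
\begin{equation}
W\leq O(S^{-1})\,(h_{k}+1)\qquad\text{if }|k-S/\beta|\geq cS,
\label{form}
\end{equation}
in particular for all $k\geq(1-a)S$. Indeed, $h_{k}+1\geq1$ and
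$h_{k}+1\geq V_{k}$, and $V_{k}$ is at least of order $S$ wherever $W$ is not
exponentially small. For $k=S$, Eq.~(\ref{form}) shows that $A_{1}\geq2-o(1)$
on functions orthogonal to $R$, and that $W\leq o(1)(A_{1}+1)$. Hence
Eq.~(\ref{VK}) holds. The family thus exists up to $\kappa=3p/2$, and it is
stable at $L=0$.

Next, we bound $F$ from below. One has
$I^{(0)}=O[\kappa\sqrt{S}(\beta/p^{2})^{S}]$ with $\beta<p^{2}$, so $\delta$ is
exponentially small. At $s\leq S$, series (\ref{K}) is bounded by
$[1-s/(S+1)]^{-\delta/2}\leq(S+1)^{\delta/2}$. The weight of the interval
$[\rho S,S]$ with respect to $\gamma_{S}$ tends to $1/2$, and
$\langle\Phi^{2}-F^{2}\rangle=O(S^{-1/2})$. Hence $F\geq1-O(S^{-1/2})$ at some
point of this interval. By Eq.~(\ref{mono}), we conclude that
$F=1+O(S^{-1/2})$ at all $s\leq\rho S$. This has three consequences.

First, for $k\leq(1+a)S$, the density
$W_{0}\gamma_{k}\propto s^{S+k}e^{-2ps}$ has an exponentially small fraction of
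its weight at $s>\rho S$. Equations (\ref{Phi}) and (\ref{lin}) then give
\begin{equation}
\delta\simeq I^{(0)},\qquad J\simeq C_{L}I^{(0)},\qquad
I_{-}\simeq X_{L}I^{(0)},\qquad I_{+}\leq\Phi^{2}Y_{L}I^{(0)},
\label{over}
\end{equation}
and also $I_{+}\simeq Y_{L}I^{(0)}$ for $L\leq aS$. Here $\simeq$ means
equality up to a factor $1+O(S^{-1/2})$.

Second, Stirling's formula gives $W=\kappa e^{-2\beta x^{2}}+o(1)$, uniformly
in $x=r-\sqrt{S/\beta}$. The lowest eigenvalue $E_{k}$ of $h_{k}-2W$ then obeys
\begin{equation}
\inf_{k\geq0}E_{k}=E(\kappa)+o(1),\qquad
E_{\lfloor S/\beta\rfloor}=E(\kappa)+o(1).
\label{Ek}
\end{equation}
To see this, take any sequence $k(S)$ along which
$x_{k}=\sqrt{k}-\sqrt{S/\beta}$ has a limit, and note that
$V_{k}\geq(x-x_{k})^{2}/2$. If $|x_{k}|\rightarrow\infty$, then
$W\leq o(1)(h_{k}+1)$, and $E_{k}\rightarrow0$. If $x_{k}\rightarrow x_{0}$,
then $V_{k}\rightarrow2(x-x_{0})^{2}$ locally uniformly, while the lower bound
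on $V_{k}$ keeps the ground state confined. Thus $E_{k}$ tends to the lowest
eigenvalue of operator (\ref{1D}) with $2x^{2}$ replaced by $2(x-x_{0})^{2}$.
Symmetric decreasing rearrangement \cite{LL} shows that this eigenvalue is
smallest at $x_{0}=0$, which proves Eq.~(\ref{Ek}).

Third, for every $k\geq0$,
\begin{equation}
\text{the second eigenvalue of }h_{k}-\tfrac52W\text{ is positive.}
\label{second}
\end{equation}
Indeed, consider the hyperplane of functions $f\phi_{k}$ with
$\int fW_{0}\gamma_{k}\,ds=0$. Expansion of $f$ in the Laguerre polynomials
orthogonal with weight $s^{S+k}e^{-2ps}$ gives the standard Poincar\'e
inequality for the gamma distribution, from which
\begin{equation}
\int f^{2}W_{0}\gamma_{k}\,ds
\leq\frac{1}{2p}\int s(f')^{2}W_{0}\gamma_{k}\,ds
\leq\frac{\kappa}{4p}\,(f\phi_{k},h_{k}f\phi_{k}).
\end{equation}
On this hyperplane, therefore,
$h_{k}-\frac52W\geq(1-\frac{15}{16}\Phi^{2})h_{k}$. The last form is strictly
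positive, because the hyperplane does not contain $\phi_{k}$.

Now assume Eq.~(\ref{nonres}), and let $\kappa\leq\kappa_{\ast}-\eta$ with a
small fixed $\eta>0$. Put $\zeta=[E(\kappa_{\ast}-\eta)+2]/4\in(0,1/2)$, so
that $E_{k}\geq-2+3\zeta$ for all $k$. The inequality
$2|(u,Wv)|\leq\zeta\|v\|^{2}+\zeta^{-1}\|Wu\|^{2}$ and Eq.~(\ref{form}) yield
\begin{equation}
M(\tau)\geq\mathrm{diag}\left([1-o(1)]h_{S+L}-\tau-o(1),\;
2(L-S)_{+}-2+2\zeta+\tau\right).
\label{diag2}
\end{equation}
For $L>S$, test (i) is therefore passed at $\tau=-\zeta$. The indices
$1\leq L\leq S$ fall into two groups.

If $X_{L}>1$, we apply test (ii). Inequality (\ref{mid}) follows from
Eqs.~(\ref{coef}) and (\ref{over}). This is immediate for $L\leq aS$, while for
$L>aS$ one uses $1-1/X_{L}\gg S^{-1/2}$, which holds by Eq.~(\ref{nonres}).
Equation (\ref{diag2}) gives $\lambda_{2}(\tau_{2})>0$ at $\tau_{2}=2-\zeta$,
and $\tau_{1}\leq I_{-}\leq-E_{S-L}/2<1<\tau_{2}$. It remains to find
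$\tau_{0}$. For $L\leq aS$, Eq.~(\ref{form}) applies to both components, and
Eq.~(\ref{diag}) shows that $\tau_{0}=-1$ is suitable. For $L>aS$, we take
$\tau_{0}=-\delta$, which lies below $\tau_{1}$ because $I_{+}=o(\delta)$. With
$\alpha=2$, Eq.~(\ref{diag}) reads
\begin{equation}
M(-\delta)\geq\mathrm{diag}\left(h_{S+L}+2\delta-4W,\;h_{S-L}-\tfrac52W\right).
\end{equation}
Writing $u=u_{0}\phi_{S+L}+u_{\perp}$ with $u_{\perp}\perp\phi_{S+L}$, we have
\begin{equation}
4(u,Wu)\leq8I_{+}|u_{0}|^{2}+8(u_{\perp},Wu_{\perp})
\leq o(\delta)|u_{0}|^{2}+o(1)(u_{\perp},h_{S+L}u_{\perp}),
\end{equation}
so the first block is positive definite. Equation (\ref{second}) then gives
$\lambda_{2}(-\delta)>0$, as required.

If $X_{L}<1$, then $L>aS$, and we apply test (i). The factors of $X_{L}$ with
$n\leq S-S/\beta$ are at least $1$, and their product is exponentially large.
The next $S/(2\beta)$ factors are bounded below by a positive constant. Hence
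$X_{L}<1$ requires $S-L\leq S/\beta-cS$, and Eq.~(\ref{form}) applies to both
components. Split $z=z_{0}+z_{\perp}$, where $z_{0}$ is the projection onto the
plane spanned by $(\phi_{S+L},0)^{T}$ and $(0,\phi_{S-L})^{T}$. The terms with
$W$ contribute $-P(z)$ to the form of $M$, where $P$ is a nonnegative quadratic
form. Therefore
\begin{equation}
P(z)\leq(1+S^{-1/2})P(z_{0})+(1+S^{1/2})P(z_{\perp}).
\end{equation}
By Eq.~(\ref{form}), the last term is a fraction $O(S^{-1/2})$ of the HO energy
of $z_{\perp}$, which is at least $2\|z_{\perp}\|^{2}$. At the exponentially
small value $\tau=(1+S^{-1/2})\tau_{1}$, the operator $M(\tau)$ is thus
positive definite provided that $\delta>(1+S^{-1/2})(I_{+}+I_{-}+J)$. This
follows from Eqs.~(\ref{coef}) and (\ref{over}), since
$1-X_{L}\gg S^{-1/2}$ by Eq.~(\ref{nonres}).

All indices are now covered. The vortex is stable at
$0<\kappa\leq\kappa_{\ast}-\eta$ for large $S$, which is the lower bound in
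Eq.~(\ref{B}).

\textit{The onset of the splitting instability.} To obtain the upper bound, we
find a nonreal frequency at some $\kappa$ in the interval
$|\kappa-\kappa_{\ast}|\leq\eta$. Here $\eta$ is so small that $\kappa\leq3p/2$
and $|E(\kappa)+2|<1/4$ in this interval. Condition (\ref{nonres}) is not used.
Take
\begin{equation}
k=\lfloor S/\beta\rfloor,\qquad L=S-k,\qquad j=S+L.
\end{equation}
Let $u_{1}=(j+1)^{-1/2}(j+1-s)\phi_{j}$ be the normalized eigenfunction of
$h_{j}$ with eigenvalue $2$, and let $v_{0}>0$ be the normalized ground state
of $h_{k}-2W$.

Write $M(\tau)=M_{0}(\tau)+B$, with
$M_{0}=\mathrm{diag}(h_{j}-\tau,\,h_{k}-2W+\tau)$, and let
$\Lambda=\mathrm{diag}(h_{j}+1,1)$. By Eq.~(\ref{form}),
$\|\Lambda^{-1/2}B\Lambda^{-1/2}\|=o(1)$. Consider complex $\tau$ in the disk
$|\tau-2|\leq1$. On the orthogonal complement of $(u_{1},0)^{T}$ and
$(0,v_{0})^{T}$, the operator $\Lambda^{1/2}M_{0}^{-1}\Lambda^{1/2}$ is
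uniformly bounded, owing to Eq.~(\ref{second}). Elimination of this complement
reduces $M(\tau)z=0$ exactly to a problem for a $2\times2$ matrix,
\begin{equation}
m_{11}=2-\tau+o(1),\qquad m_{22}=E_{k}+\tau+o(1),\qquad m_{12}=m_{21}=o(1).
\end{equation}
Its entries are analytic in $\tau$, real at real $\tau$, and continuous in
$\kappa$.

By Rouch\'e's theorem, in the disk $|\tau-2|<1/2$ each diagonal entry has one
zero, which is real, and $\det m$ has two zeros. By Eq.~(\ref{Ek}), the zeros
of $m_{11}$ and $m_{22}$ are oppositely ordered at
$\kappa=\kappa_{\ast}\pm\eta$. We fix an intermediate $\kappa$ at which they
coincide, at $\tau=\tau_{\ast}=2+o(1)$. On the real diameter of this disk,
Cauchy's estimates show that $m_{11}$ decreases and $m_{22}$ increases. Hence
$\det m=m_{11}m_{22}-m_{12}^{2}$ is negative at real $\tau\neq\tau_{\ast}$.
Its two zeros are therefore nonreal, unless $m_{12}(\tau_{\ast})=0$.

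It remains to exclude an accidental vanishing of this small coupling, which we
do by a positivity argument. Suppose that $m(\tau_{\ast})=0$. Then the kernel
of $M(\tau_{\ast})$ contains real vectors $y_{1}=(u_{1},0)^{T}+o(1)$ and
$y_{2}=(0,v_{0})^{T}+o(1)$, with the errors measured by the norm
$\|\Lambda^{1/2}\cdot\|$. Let $r_{1}=\sqrt{j}-3$, and let $\tilde{M}$ be the
operator $M(\tau_{\ast})$ with its first component confined to $r<r_{1}$ by the
Dirichlet condition. In that region $V_{j}\geq2(\sqrt{j}-r)^{2}\geq18$, so the
first block of $M_{0}(\tau_{\ast})$ is at least $\frac34(h_{j}+1)$. The second
block has the eigenvalue $E_{k}+\tau_{\ast}=o(1)$, and its other eigenvalues
exceed $\tau_{\ast}$. The lowest eigenvalue $\tilde{\lambda}$ of $\tilde{M}$ is
thus simple, with eigenvector
$\tilde{y}=(\tilde{u},\tilde{v})^{T}=(0,v_{0})^{T}+o(1)$. The off-diagonal
entry $-W$ is negative, so replacing both components by their absolute values
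cannot raise the quadratic form. Hence $\tilde{u}\geq0$ and $\tilde{v}\geq0$,
and $\tilde{v}>0$ at $r>0$ by the strong maximum principle.

Choose $y=(u,v)^{T}=y_{1}+\nu y_{2}$ orthogonal to $\tilde{y}$, which gives
$\nu=o(1)$. Multiply $M(\tau_{\ast})y=0$ by $\tilde{y}$ and integrate by parts.
The term $\tilde{\lambda}(\tilde{y},y)$ vanishes, and
$\tilde{u}_{r}(r_{1})\leq0$, so that
\begin{equation}
r_{1}|\tilde{u}_{r}(r_{1})|\,u(r_{1})
+\int_{r_{1}^{2}}^{\infty}\tilde{v}Wu\,ds=0.
\label{green}
\end{equation}
We show that the left-hand side is positive. Any radial function obeys
$\xi^{2}(r)\leq\|\xi\|\,\|\xi_{r}\|/(\pi r_{1})$ at $r\geq r_{1}$. Therefore
$j^{1/4}(u-u_{1})\rightarrow0$ uniformly in this region. The functions
$j^{1/4}u_{1}(\sqrt{j}+x)$ are uniformly bounded, and converge locally
uniformly to a positive multiple of $-xe^{-x^{2}}$. Thus $j^{1/4}u$ is bounded
at $r\geq r_{1}$, and exceeds a positive constant at $r_{1}\leq r\leq r_{1}+1$.

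At $r>r_{1}$, both $V_{S}$ and $V_{k}$ exceed $cS$. There, the positive
normalizable functions $R$ and $\tilde{v}$ solve equations of the form
$(rf_{r})_{r}=qf$ with $q>0$, so they decrease. Consequently,
$\tilde{v}We^{(\beta-1)s}=N\tilde{v}R^{2}$ decreases too. The region
$r>r_{1}+1$ then carries at most a fraction $e^{-2(\beta-1)r_{1}}\rightarrow0$
of the positive weight $\tilde{v}W\,ds$ in Eq.~(\ref{green}). The integral is
therefore positive, and the boundary term is nonnegative. This contradiction
proves the instability. As $\eta$ is arbitrarily small, the proof of (B) is
complete.

\textit{Conclusions.} We have shown analytically that Gaussian localization of
the cubic attraction stabilizes trapped vortices of arbitrarily high charge. At
$b\geq2$, every vortex is stable in the explicit range (\ref{A}), and no
smaller bound on $b$ has this property. The critical number of atoms follows
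law (\ref{B}), which also applies to most charges for almost any weaker
localization. An instability at this threshold has azimuthal index
$L\approx Sb^{2}/(2+b^{2})$.

The results concern the linear spectrum of Eq.~(\ref{gpe}), and rely on the
Gaussian decay of the interaction. The value $N_{c}$ marks the first loss of
stability, and further stability intervals may exist above it. Their location,
the nonlinear stability of the vortices, and the effect of a residual uniform
scattering length remain open questions.

\end{document}
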